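# A short proof of the chessboard metric theorem, and its sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amar, Crasta and Malusa computed the geodesics and the homogenized metric of the planar chessboard with refractive indices $1$ and $\beta\ge\sqrt{3/2}$. We give a short, self-contained proof. It cuts an arbitrary path into crossings of horizontal strips and applies the Cauchy–Schwarz inequality to each crossing. The same method recovers their partial result for all $\beta>1$. It also shows that their formula for the metric holds if and only if $\beta\ge\tilde\beta\approx1.17868$.

## 1. The theorem

Fix $\beta>1$. The square $(i,i+1)\times(j,j+1)$, with $i,j\in\mathbb Z$, is *light* if $i+j$ is even and *dark* otherwise. Let $a=\beta$ on the dark squares and $a=1$ elsewhere, including on the grid lines. An absolutely continuous path $\gamma$ has length
$$L(\gamma)=\int a(\gamma)\,|\gamma'|\,dt .$$
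Let $d$ be the associated distance. A *geodesic* is a path realizing $d$, taken up to parametrization. The *homogenized metric* is
$$\Phi(\xi)=\lim_{\varepsilon\to0^+}\varepsilon\, d(0,\xi/\varepsilon).$$
It is the integrand of the $\Gamma$-limit of the rescaled length functionals [3].

A *light vertex* is a point $(x,y)\in\mathbb Z^2$ with $x+y$ even. Translations by light vertices preserve $a$. Hence paths from the origin to light vertices can be concatenated, and their lengths add.

### The building blocks

Let $H$ be the segment from $(0,0)$ to $(2,0)$. For an integer $k\ge0$, let $s_k\in(0,1)$ be the unique solution of
$$\frac{(k+1)s}{\sqrt{1-s^2}}+\frac{ks}{\sqrt{\beta^2-s^2}}=1. \tag{1}$$
The *Snell path* $S_{2k+1}$ runs from $(0,0)$ to $(2k+1,1)$ and has slope $s_k/\sqrt{a^2-s_k^2}$ in each square. Denote its length by $\Lambda_{2k+1}$. Thus $S_1$ is the diagonal of a light square, $s_0=1/\sqrt2$, and $\Lambda_1=\sqrt2$. The main theorem involves only $H$, $S_1$ and $S_3$.

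Put
$$F_{p,q}(s)=s+p\sqrt{1-s^2}+q\sqrt{\beta^2-s^2},\qquad 0\le s\le1 .$$
Each square contributes $\sqrt{a^2-s_k^2}+s_k\cdot(\text{slope})$ to $\Lambda_{2k+1}$, and the slopes sum to $1$. Moreover, (1) says that $s_k$ is the critical point of the concave function $F_{k+1,k}$. So
$$\Lambda_{2k+1}=F_{k+1,k}(s_k)=\max_{[0,1]}F_{k+1,k}. \tag{2}$$

In particular, $\Lambda_3$ is a continuous, strictly increasing, unbounded function of $\beta$. Since $s/3+\sqrt{a^2-s^2}\le a\sqrt{10}/3$,
$$\Lambda_3\le \frac{\sqrt{10}}3(2+\beta),\qquad\text{which is less than }3.4\text{ when }\beta\le\sqrt{3/2}. \tag{3}$$
Therefore $\Lambda_3=2+\sqrt2$ for exactly one value $\beta=\beta_0$, and $\beta_0>\sqrt{3/2}$. Numerically, $\beta_0\approx1.24084$.

### Statement

Write $\Lambda=\min\{\Lambda_3,\,2+\sqrt2\}$, $M=\max\{|x|,|y|\}$ and $m=\min\{|x|,|y|\}$. Define
$$N(x,y)=\begin{cases}M+(\Lambda-3)\,m,&3m\le M,\\[4pt] \dfrac{\Lambda-\sqrt2}{2}\,M+\dfrac{3\sqrt2-\Lambda}{2}\,m,&3m\ge M.\end{cases}$$
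For $\beta\ge\beta_0$, both expressions equal $M+(\sqrt2-1)m$, and the unit ball of $N$ is a regular octagon. For $\beta<\beta_0$, the unit ball has sixteen sides.

**Theorem 1** (Amar–Crasta–Malusa [2, Theorems 5.1, 5.4, 5.5, 6.3]). *Let $\beta\ge\sqrt{3/2}$. Then $\Phi=N$ on $\mathbb R^2$. Moreover, for every light vertex $(x,y)$ with $0\le y\le x$:*

**(a)** *$d(0,(x,y))=N(x,y)$.*

**(b)** *The geodesics from $0$ to $(x,y)$ are exactly the concatenations of copies of $H,S_1,S_3$ ending at $(x,y)$ in which the number of copies of $S_3$ is*

- *zero, if $\beta>\beta_0$;*
- *arbitrary, if $\beta=\beta_0$;*
- *as large as possible, namely $\min\{y,(x-y)/2\}$, if $\beta<\beta_0$.*

### Previous work and what is new

Acerbi and Buttazzo [1] showed that the homogenized chessboard metric is not Riemannian. At high contrast, where paths can be pushed out of the dark squares, the octagon is a textbook example [4, Chapter 16]. To my knowledge, Theorem 1 is the best previous result determining all of $\Phi$, and its only previous proof is that of [2]. The later paper [5] treats a different geometry and refers to [2] for the low-contrast chessboard.

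The proof in [2] first analyzes an implicitly defined "normalized length" as a function of several parameters. It then develops the structure of geodesics. Finally, it uses a comparison across many strips to exclude geodesics that cut a diagonal of light squares away from its vertices.

This paper contributes the following.

1. **A simpler proof of Theorem 1 (Section 2).** Each of the two linear forms in $N$ turns out to be a lower bound for every single strip crossing, wherever its endpoints lie. So different strips never need to be compared. The proof needs no existence or regularity theory for geodesics and no implicit differentiation.
2. **A short proof of the result of [2] for all $\beta>1$ (Section 3).** The trapezoid inequality replaces the differential inequalities of [2, Theorem 3.5].
3. **The exact range of $\beta$ for which $\Phi=N$ (Section 4).** That the formula holds on $[\tilde\beta,\sqrt{3/2})$ appears to be new.

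Sections 3 and 4 are not needed for Theorem 1, and no result of [2] is assumed anywhere.

Several ideas do come from [2]: the building blocks, formula (2), and summation over strips, which is used there for the faces next to the axes (the case $\alpha=1$ below). Inequality (5) is the classical calibration form of Snell's law.

## 2. Proof of Theorem 1

Steps 1 and 2 hold for every $\beta>1$.

### Step 1. Cutting a path

A *crossing* is a path that joins the two boundary lines of a strip $\{j<y<j+1\}$, $j\in\mathbb Z$, and otherwise stays inside the strip. Its *width* is $w=|\Delta x|$, where $\Delta$ denotes the increment between the endpoints. A *level piece* is any path whose endpoints have the same integer height.

Every path whose endpoints have integer heights is a finite concatenation of level pieces and crossings. Indeed, follow the path until it first reaches a different integer height. Cut it there, and also at its last previous visit to the initial height. Then repeat. By uniform continuity the process stops, and what remains is a level piece.

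A level piece has $L\ge|\Delta x|$. Summing over the pieces gives, for $0\le\alpha\le1$ and $\eta\ge0$:
$$\begin{gathered}\text{if every crossing has }L\ge\alpha w+\eta,\\ \text{then }d(0,(x,y))\ge\alpha x+\eta y\ \text{ whenever }y\in\mathbb Z.\end{gathered} \tag{4}$$

### Step 2. Two facts about a crossing

Inside a strip, $a$ depends only on $x$, and light and dark unit intervals alternate. Let $I$ be the interval between the abscissae of the endpoints of a crossing. Let $p$ and $q$ be the measures of its light and dark parts, so that $w=p+q$.

By Cauchy–Schwarz, $a|\gamma'|\ge s|y'|+\sqrt{a^2-s^2}\,|x'|$. Integrating gives
$$L\ge s+\int_I\sqrt{a^2-s^2}\,dx=F_{p,q}(s)\qquad(0\le s\le1). \tag{5}$$

Also, for every integer $k\ge0$,
$$p>k\ \Longrightarrow\ q\ge k. \tag{6}$$
Indeed, if $p>k$, then $I$ meets at least $k+1$ light intervals and contains the dark intervals between them.

### Step 3. The key estimate

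Write $\sigma=s_1$, $c=\sqrt{1-\sigma^2}$ and $b=\sqrt{\beta^2-\sigma^2}$. By (1) and (2),
$$\frac{2\sigma}c+\frac\sigma b=1,\qquad \Lambda_3=\sigma+2c+b .$$
Since $b>c$, we have $1/3<\sigma/c<1/2$, that is, $1/10<\sigma^2<1/5$. For $\beta^2\ge3/2$ this gives $\sigma>0.31$, $c>0.89$ and $b>1.14$. Hence
$$b+c>2,\qquad b+\sigma>\sqrt2. \tag{7}$$

**Lemma.** *Let $\beta\ge\sqrt{3/2}$ and $c<\alpha\le1$. Every crossing satisfies*
$$L-\alpha w\ \ge\ \eta(\alpha):=\min\{\sqrt2-\alpha,\ \Lambda_3-3\alpha\}.$$

*Proof.* If $p\le1$, take $s=1/\sqrt2$ in (5) and rearrange:
$$L-\alpha w\ge(\sqrt2-\alpha)+(1-p)\Big(\alpha-\tfrac1{\sqrt2}\Big)+q\Big(\sqrt{\beta^2-\tfrac12}-\alpha\Big). \tag{8}$$
Otherwise $k<p\le k+1$ for some integer $k\ge1$, and $q\ge k$ by (6). Take $s=\sigma$ in (5) and rearrange:
$$\begin{aligned}L-\alpha w\ge(\Lambda_3-3\alpha)&+(k+1-p)(\alpha-c)+(q-k)(b-\alpha)\\&+(k-1)(b+c-2\alpha).\end{aligned} \tag{9}$$
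On each right-hand side, every term after the first is nonnegative. ∎

### Step 4. The distance and the homogenized metric

Since $\Lambda_3\ge\sqrt{10}>3$, we have $\eta(\alpha)>0$. Apply the lemma and (4) with the two pairs
$$(\alpha,\eta(\alpha))=(1,\ \Lambda-3)\qquad\text{and}\qquad(\alpha,\eta(\alpha))=\Big(\frac{\Lambda-\sqrt2}2,\ \frac{3\sqrt2-\Lambda}2\Big). \tag{10}$$
The second value of $\alpha$ is admissible. It equals $1$ if $\beta\ge\beta_0$. Otherwise it is less than $1$ and equals $c+(b+\sigma-\sqrt2)/2$, which exceeds $c$ by (7). This proves $d\ge N$ in (a).

The value $N(x,y)$ is attained. The point $(3,1)$ is reached with length $\Lambda$, either by $S_3$ or by $S_1$ followed by $H$. Call this path $T$.

- If $3y\le x$, use $y$ copies of $T$ and $(x-3y)/2$ copies of $H$.
- If $3y\ge x$, use $(x-y)/2$ copies of $T$ and $(3y-x)/2$ copies of $S_1$.

This proves (a).

Every point of the sector $\{0\le y\le x\}$ is within bounded distance of a light vertex in that sector, and $d(P,Q)\le\beta|P-Q|$. Hence, with $o=(\frac12,\frac12)$,
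$$d(o,o+\xi)=N(\xi)+O(1)$$
in the sector. The chessboard is invariant under the eight symmetries of the unit square centered at $o$, so this holds for all $\xi\in\mathbb R^2$. Thus $d(0,\xi)=N(\xi)+O(1)$, and rescaling gives $\Phi=N$.

### Step 5. The geodesics

Part (b) is the equality case. Take a geodesic from $0$ to $(x,y)$, and a pair in (10) with $N(x,y)=\alpha x+\eta y$. Every piece from Step 1 must satisfy $L=\alpha\Delta x+\eta\Delta y$.

Hence each level piece is a point or a horizontal segment traversed to the right. Each crossing has $\Delta y=1$ and $\Delta x\ge0$, and gives equality in the lemma. Equality in (5) forces it to be a graph with slope $s/\sqrt{a^2-s^2}$, for the value of $s$ used in the lemma.

- In (8), equality forces $p=1$. The light part has slope $1$ and so uses up the whole height, giving $q=0$. The crossing is a copy of $S_1$.
- In (9), equality forces $k=1$, $p=2$ and $q=1$. The crossing is a copy of $S_3$.

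These crossings join light vertices, so the level pieces consist of copies of $H$.

Finally, a concatenation ending at $(x,y)$ with $n$ copies of $S_3$ has $y-n$ copies of $S_1$ and $(x-y)/2-n$ copies of $H$. Its length is
$$x+(\sqrt2-1)y+n(\Lambda_3-2-\sqrt2).$$
Minimizing over $0\le n\le\min\{y,(x-y)/2\}$ gives (b). This completes the proof of Theorem 1. ∎

## 3. The faces next to the axes, for every $\beta>1$

Put $G_{p,q}=F_{p,q}-p-q$ and
$$\mu_k=\Lambda_{2k+1}-(2k+1)=\max_{[0,1]}G_{k+1,k}>0 .$$
As a maximum of affine functions of $k$, the sequence $\mu_k$ is convex. It tends to infinity, because $\mu_k\ge G_{k+1,k}(0)=k(\beta-1)$. So it attains its minimum $\mu$ at
$$k_c=\min\{k:\mu_{k+1}>\mu_k\}.$$

**Theorem 2** ([2, Theorem 6.4 and Corollary 6.5]). *For every $\beta>1$, we have $\Phi(x,y)=M+\mu m$ whenever $(2k_c+1)m\le M$. In particular, the unit ball of $\Phi$ is not strictly convex and has corners on the axes.*

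*Proof.* A light vertex with $0\le(2k_c+1)y\le x$ is reached with length $x+\mu y$ by copies of $S_{2k_c+1}$ and $H$. By (4) and the limiting argument of Step 4, it suffices to show that every crossing has $L-w\ge\mu$.

Let $n=\lfloor q\rfloor+1$. Then $p\le n$ by (6), so (5) gives $L-w\ge G_{n,q}(s)$ for all $s\in[0,1]$. Put $r=\sqrt{\beta^2-1}$. The coefficient of $q$ in $G_{n,q}(s)$ has the sign of $r-s$. This settles two cases:

- If $s_{n-1}\le r$, then $G_{n,q}(s_{n-1})\ge G_{n,n-1}(s_{n-1})=\mu_{n-1}$.
- If $r\le s_n$, then $G_{n,q}(s_n)\ge G_{n,n}(s_n)>\mu_n$.

Suppose now that $s_n<r<s_{n-1}$, and put $g=G_{n,n}$. Since $G_{n,q}(r)=g(r)$, it suffices to show that $g(r)>\mu_n$. By (1) and (2),
$$g(s_n)=\mu_n+1-\sqrt{1-s_n^2}\ge\mu_n+\tfrac12s_n^2,$$
$$g'(s_n)=\frac{s_n}{\sqrt{1-s_n^2}}>s_n,\qquad g'(r)=G_{n,n-1}'(r)-r>-r .$$
The function $g'$ is concave, so the trapezoid rule underestimates its integral over $[s_n,r]$. Therefore
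$$g(r)>\mu_n+\tfrac12s_n^2-\tfrac12(r-s_n)^2,$$
and we are done if $r\le2s_n$.

Equation (1) and $r<s_{n-1}$ give $(2n-1)r<1$. Equation (1) also gives
$$s_n>\frac1{\sqrt{(2n+1)^2+1}}>\frac1{2n+2}.$$
So $r<2s_n$ whenever $n\ge2$.

The remaining case is $n=1$ with $0.6<2s_1<r<1/\sqrt2$. Here $\beta<\sqrt{3/2}$, and (3) gives
$$g(r)=r+\sqrt{1-r^2}-1>0.4>\mu_1. \qquad∎$$

## 4. The sharp range of the formula

By (1), $\sigma$ is continuous and increasing in $\beta$. So the equation $\beta^2+\sigma^2=3/2$ has a unique solution $\tilde\beta\in(1,\sqrt{3/2})$. With $b_0=\sqrt{\beta^2-1/2}$, we have
$$\beta\ge\tilde\beta\iff b_0\ge c .$$

The number $\tilde\beta\approx1.17868$ appears in [2, Example 5.6], which shows that $S_1$ followed by $S_3$ is not a geodesic for $\beta<\tilde\beta$. We show that this is the only obstruction.

**Theorem 3.** *For $\beta>1$, the identity $\Phi=N$ holds if and only if $\beta\ge\tilde\beta$. In that range, Theorem 1(a) also holds.*

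*Proof of necessity (following [2]).* Let $\beta<\tilde\beta$. The path $S_1$ followed by $S_3$ has length $N(4,2)$. Replace its vertex $(1,1)$ by the two vertices $(1,1-\varepsilon/\sqrt2)$ and $(1+\varepsilon b_0,1)$. The length changes by
$$\varepsilon\big(-\tfrac12+\beta^2-b_0c\big)+O(\varepsilon^2)=\varepsilon b_0(b_0-c)+O(\varepsilon^2),$$
which is negative for small $\varepsilon>0$. Repeating this path periodically gives $\Phi(4,2)<N(4,2)$.

*Proof of sufficiency.* By Theorem 1 we may assume $\tilde\beta\le\beta<\sqrt{3/2}$, so that $\Lambda=\Lambda_3$. The competitors and the limiting argument of Step 4 are unchanged. Only the two lower bounds need proof.

**Constants.** Equation (1) gives $\sigma(2+1/\beta)<1$, so $0.31<\sigma<0.36$. Together with $\beta^2\ge3/2-\sigma^2$, this yields
$$c>0.93,\qquad b>1.11,\qquad 0.6<r=\sqrt{\beta^2-1}<1/\sqrt2 .$$
Thus (7) still holds, and $\alpha=(\Lambda_3-\sqrt2)/2$ lies in $(c,1)$. We also need
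$$r+\sqrt{1-r^2}\ge\sqrt2+\alpha-1. \tag{11}$$
By (3), this follows from
$$2r+2\sqrt{1-r^2}+2-\sqrt2\ \ge\ \frac{\sqrt{10}}3\big(2+\sqrt{1+r^2}\big).$$
The left side is concave in $r$ and the right side is convex, so it suffices to check the endpoints. At $r=0.6$ the number $3.36$ separates the two sides, and at $r=1/\sqrt2$ the number $3.4$ does.

**The first lower bound.** We have $\mu_1<0.4<\mu_0$ and
$$\mu_2\ge G_{3,2}(\sigma)=\mu_1+b+c-2>\mu_1 .$$
So $k_c=1$, and the proof of Theorem 2 gives $d(0,(x,y))\ge x+(\Lambda_3-3)y$ at light vertices.

**The second lower bound.** We add a periodic correction to the linear form. For $t\ge0$, let
$$\psi(t)=\max\{ct,\ t+\alpha-1\}.$$
This function is convex with $\psi(0)=0$, hence superadditive. Also $\psi(1)=\alpha$ and $\psi(t)\le t$.

Let $\phi$ be the odd function with $\phi=\psi$ on $[0,1]$ and $\phi(t+2)=\phi(t)+2\alpha$. It is continuous and piecewise linear, with slopes in $[c,1]$. For $y\in\mathbb Z$, put
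$$u(x,y)=\phi(x-y)+\sqrt2\,y .$$
At light vertices, $u=\alpha x+(\sqrt2-\alpha)y$, which is the required linear form. So it suffices to prove $\Delta u\le L$ on each piece from Step 1. Three cases are immediate:

- On a level piece, $\Delta u\le|\Delta x|\le L$.
- On a downward crossing, $\Delta u\le|\Delta x|+1-\sqrt2\le L$.
- On an upward crossing with $\Delta x\le1$, we have $\Delta u\le\sqrt2-c(1-\Delta x)\le(1+\Delta x)/\sqrt2\le L$.

Now consider an upward crossing with $\Delta x>1$. Translation by a light vertex changes $u$ only by a constant. We may therefore assume that the crossing runs from $(-t,0)$ to $(2k+1+t',1)$, where $k\ge0$ is an integer and $t,t'\in(-1,1]$. Writing $t_\pm=\max\{\pm t,0\}$, we have
$$p=k+1-t_--t'_-,\qquad q=k+t_++t'_+ .$$
Since $\phi(t)\le\psi(t_+)-ct_-$ on $[-1,1]$, superadditivity gives
$$\begin{aligned}\Delta u&=\sqrt2+2k\alpha+\phi(t)+\phi(t')\\&\le\sqrt2+2k\alpha+\psi(q-k)-c(k+1-p).\end{aligned}$$
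For $s\in[\sigma,1]$, inequality (5) gives $L\ge F_{k+1,q}(s)-c(k+1-p)$. It remains to show that
$$\max_{[\sigma,1]}F_{k+1,q}\ \ge\ \sqrt2+2k\alpha+\psi(q-k).$$

If $k\ge1$, this follows from
$$F_{k+1,q}(\sigma)=\Lambda_3+(k-1)(b+c)+b(q-k)\ge\sqrt2+2k\alpha+(q-k).$$
If $k=0$, it follows from the two estimates
$$F_{1,q}(1/\sqrt2)=\sqrt2+b_0q\ge\sqrt2+cq,$$
$$F_{1,q}(r)=r+\sqrt{1-r^2}+q\ge\sqrt2+(q+\alpha-1).$$
The first uses $\beta\ge\tilde\beta$, and the second uses (11). ∎

For $1<\beta<\tilde\beta$, we do not determine $\Phi$ outside the cones of Theorem 2.
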